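\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\mE{\mathrm{E}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf A short proof of the convergence of the extremal process of super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ren, Song and Zhang (Stochastic Process. Appl. \textbf{137} (2021)) showed that a supercritical super-Brownian motion on $\R$, viewed from its front, converges in law to a randomly shifted decorated Poisson random measure. We give a short proof of this theorem and of the accompanying limit theorems for the supremum of the support. No part of Bramson's theory of the KPP equation is used. It is replaced by two elementary identities for the heat equation with absorption, namely reflection in a fixed point and the evolution of a first moment. The proof also needs weaker hypotheses: the $L\log^2L$ condition and the compact support condition suffice.
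\end{abstract}

\medskip
\noindent{\bf Keywords and Phrases}: Super-Brownian motion, extremal process, KPP equation, reflection principle, derivative martingale.

\section{Introduction}

\subsection{Super-Brownian motion}

Fix $\alpha>0$, $\beta\ge0$ and a measure $n$ on $(0,\infty)$ with $\int(y\wedge y^2)\,n(dy)<\infty$, and put
$$\psi(\lambda)=-\alpha\lambda+\beta\lambda^2+\int_0^\infty(e^{-\lambda y}-1+\lambda y)\,n(dy),\qquad\lambda\ge0 .$$
We suppose that $\psi(\infty)=\infty$, so that the convex function $\psi$ has a single positive zero $\lambda^*$. Write $B$ for a standard Brownian motion started at $0$, $\mE$ for its expectation, $p_t$ for the density of $B_t$ and $P_t$ for the heat semigroup.

The super-Brownian motion $X$ with branching mechanism $\psi$ is the Markov process on the finite measures on $\R$ such that, for bounded Borel $\phi\ge0$,
\begin{equation}\label{laplace}
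\E_\mu e^{-\la\phi,X_t\ra}=e^{-\la u_\phi(t),\mu\ra},\qquad u_\phi(t)=P_t\phi-\int_0^tP_{t-s}\psi(u_\phi(s))\,ds .
\end{equation}
Here $\la\phi,\mu\ra=\int\phi\,d\mu$. Its mean is $\E_\mu\la\phi,X_t\ra=e^{\alpha t}\la P_t\phi,\mu\ra$; see \cite{Li}. We work under $\P=\P_{\delta_0}$. The natural filtration is $(\cF_t)$, and $\cS=\{X_t\ne0\mbox{ for all }t\}$ is the survival event. The translate of a measure $\mu$ by $x$ is written $\mu+x$.

\subsection{Maximal position and extremal process}

Let $M_t$ be the supremum of the support of $X_t$, with $\sup\emptyset=-\infty$. Set
$$\rho=\sqrt{2\alpha},\qquad\ell_t=\frac3{2\rho}\log t,\qquad m(t)=\rho t-\ell_t,\qquad\cE_t=X_t-m(t).$$
The random measure $\cE_t$ is the extremal process of $X$.

For branching Brownian motion, the centering $m(t)$ and the convergence of the centered maximum are due to Bramson \cite{Bramson78,Bramson}. Lalley and Sellke \cite{LS} expressed the limit through the derivative martingale, and Chauvin and Rouault \cite{CR} treated large deviations. The limit of the extremal process was found by Arguin, Bovier and Kistler \cite{ABK} and by A\"id\'ekon, Berestycki, Brunet and Shi \cite{ABBS}. Short proofs that locate the maximum up to $O(1)$ were given by Roberts \cite{Roberts} and, for branching random walks, by A\"id\'ekon and Shi \cite{AS}. In the latter setting A\"id\'ekon \cite{Aidekon} obtained convergence in law under an $L\log^2L$ condition.

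For super-Brownian motion, the convergence of $M_t-m(t)$ and $\cE_t$ was proved by Ren, Song and Zhang \cite{RSZ}. They extend the Brownian bridge estimates of \cite{Bramson} to a wider class of nonlinearities and initial data. Ren, Yang and Zhang \cite{RYZ} gave a second approach, which applies the theorems of \cite{Bramson,ABK} to the skeleton of $X$. It requires $\int_1^\infty y^p\,n(dy)<\infty$ for some $p>1$, but it gives the convergence of $\cE_t$ even without condition (H2) below. Both proofs rest on Bramson's memoir.

\subsection{The KPP equation}

Equation \eqref{laplace} is the integral form of the KPP equation
\begin{equation}\label{KPP}
\partial_tu=\tfrac12\partial_x^2u-\psi(u).
\end{equation}
The simplest proof of Bramson's convergence theorem that we know is that of Nolen, Roquejoffre and Ryzhik \cite{NRR}, which builds on their work with Hamel \cite{HNRR}. It treats $C^2$ nonlinearities and initial data vanishing on a right half-line. It uses self-similar variables, spectral estimates for Dirichlet problems with moving boundaries, and a matching with the traveling wave. For nonlinearities with a logarithmic singularity, see Bouin and Henderson \cite{BH}.

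From \cite{HNRR,NRR} we take two ideas: the nonlinear term acts on $v(t,x)=e^{\rho x}u(t,\rho t+x)$ like an absorbing wall, and the limit is determined by the first moment of $v$. The simplification is that the wall need not move. To study time $t$, we reflect in the fixed point $-\ell_t$, and we use the resulting identity three times.
\begin{itemize}
\item Started at time $1$, it gives $v(t,0)=O(t^{-3/2}\log^2t)$. This is too large by one logarithm, but it is integrable, and that alone makes $\int_0^\infty yv(t,y)\,dy$ converge.
\item Started at time $\sqrt t$, it then gives an upper bound of the correct order.
\item With this bound inserted in the nonlinear term, it gives $u(t,m(t)+x)\sim Cxe^{-\rho x}$.
\end{itemize}
No curved barrier, spectral theory, spine, skeleton or property of traveling waves is needed.

The roles of the two levels $0$ and $-\ell_t$ recall the step-shaped barriers of \cite{AS,Aidekon}. Exact moment identities, with exponential weights, were used to study KPP fronts in \cite{BBD,Brunet}. The passage from the tail estimate to the limit law is the conditioning argument of \cite{LS,Aidekon}, and the construction of the decoration follows \cite{ABK,RSZ}.

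\subsection{Main results}

The following two conditions are in force throughout:
$$\mbox{\bf(H0)}\quad\int_1^\infty y(\log y)^2\,n(dy)<\infty,\qquad\qquad
\mbox{\bf(H2)}\quad\int^\infty\Big(\int_{\lambda^*}^\xi\psi(\lambda)\,d\lambda\Big)^{-1/2}d\xi<\infty .$$
In \cite{RSZ}, (H0) is replaced by the stronger condition (H1), in which the exponent $2$ becomes $2+\gamma$ for some $\gamma>0$. The statements there about $M_t$ and the decoration also assume (H3), a lower bound $\psi(\lambda)\ge-a\lambda+b\lambda^{1+\vartheta}$ which implies (H2).

We quote two facts about $X$, both of which are also quoted in \cite{RSZ}.
\begin{itemize}
\item[(F1)] (H2) implies $\int^\infty d\lambda/\psi(\lambda)<\infty$, and hence $\P(X_1=0)>0$; see \cite{Sheu,Grey}.
\item[(F2)] The derivative martingale $Z_t=\int(\rho t-y)e^{-\rho(\rho t-y)}X_t(dy)$ converges a.s.\ to a limit $Z_\infty\in[0,\infty)$, and $\{Z_\infty>0\}=\cS$ a.s.; see \cite[Theorem 2.4]{KLMR}. By the same theorem, (H0) is necessary for the last equality.
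\end{itemize}
Let $\cM_R$ be the space of Radon measures on $\R$ with the vague topology, and $\cC_c^+$ the set of nonnegative continuous functions with compact support. The Laplace functional on $\cC_c^+$ determines a law on $\cM_R$, and a sequence of random measures $\mu_j$ is tight if $\la\phi,\mu_j\ra$ is tight for each $\phi\in\cC_c^+$; see \cite{Kallenberg}. The map $(\mu,x)\mapsto\mu+x$ is continuous.

To treat $X_t$ and $M_t$ together we allow test functions to be infinite. Let $\cA$ be the class of Borel $\phi:\R\to[0,\infty]$ such that, for some $a<0$,
\begin{equation}\label{classA}
\sup_{y\le a}\phi(y)<\infty\quad\mbox{and}\quad\int_{-\infty}^a|y|e^{\rho|y|}\phi(y)\,dy<\infty .
\end{equation}
It contains the class $\cH$ of bounded nonnegative Borel functions that vanish on a left half-line. It also contains $\chi_x=\infty\cdot1_{(x,\infty)}$, for which $e^{-\la\chi_x,X_t\ra}=1_{\{M_t\le x\}}$. Define
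$$U_\phi(t,x)=-\log\E e^{-\la\phi,X_t-x\ra},\qquad V_\phi=U_{\phi+\chi_0},\qquad V(t,x)=U_{\chi_0}(t,x)=-\log\P(M_t\le x).$$

\begin{proposition}\label{p:C}
For $\phi\in\cA$, the limit
$$C(\phi)=\lim_{r\to\infty}\sqrt{\frac2\pi}\int_0^\infty U_\phi(r,\rho r+y)\,ye^{\rho y}\,dy$$
exists and is finite. It is positive unless $\phi=0$ a.e. For all $x\in\R$ we have $C(\phi(\cdot+x))=e^{\rho x}C(\phi)$ and
\begin{equation}\label{e:rhot}
\lim_{t\to\infty}\frac{t^{3/2}}{\ell_t}\,U_\phi(t,\rho t+x)=C(\phi)e^{-\rho x}.
\end{equation}
\end{proposition}

This covers $V_\phi$ as well, with the constant $\tilde C(\phi)=C(\phi+\chi_0)>0$. We write $\tilde C_0=C(\chi_0)$.

\begin{theorem}\label{t:LD}
As $t\to\infty$, $t^{3/2}\ell_t^{-1}\P(M_t>\rho t)\to\tilde C_0$. For every $\delta>0$,
\begin{equation}\label{e:LD}
\lim_{t\to\infty}\sqrt t\,e^{(\delta^2/2+\rho\delta)t}\,\P(M_t>(\rho+\delta)t)
=\lim_{r\to\infty}\frac{e^{-\delta^2r/2}}{\sqrt{2\pi}}\int_\R V(r,\rho r+y)e^{(\rho+\delta)y}\,dy\in(0,\infty).
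\end{equation}
\end{theorem}

\begin{theorem}\label{t:wave}
Let $\phi\in\cA$ and $x(t)\to x\in\R$. For every bounded $\cF_\infty$-measurable $H$,
\begin{equation}\label{e:stable}
\lim_{t\to\infty}\E\big[He^{-\la\phi,\cE_t-x(t)\ra}\big]=\E\big[H\exp\{-C(\phi)Z_\infty e^{-\rho x}\}\big].
\end{equation}
In particular $U_\phi(t,m(t)+x(t))\to-\log\E\exp\{-C(\phi)Z_\infty e^{-\rho x}\}$, and the same holds for $V_\phi$ with $\tilde C(\phi)$.
\end{theorem}

Proposition \ref{p:Delta} below shows that, conditionally on $\{M_t>\rho t\}$, $X_t-M_t$ converges in law to a random measure $\Delta$. Given $Z_\infty$, let $(e_j)$ be a Poisson point process with intensity $\tilde C_0Z_\infty\rho e^{-\rho y}dy$. Let $(\Delta_j)$ be i.i.d.\ copies of $\Delta$, independent of $Z_\infty$ and $(e_j)$. Put
$$\cE_\infty=\sum_j(\Delta_j+e_j),\qquad M_\infty=\sup_je_j .$$
The main theorem is the following.

\begin{theorem}\label{t:main}
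The measure $\cE_\infty$ is a.s.\ Radon, and $(\cE_t,M_t-m(t),Z_t)$ converges in law to $(\cE_\infty,M_\infty,Z_\infty)$ in $\cM_R\times[-\infty,\infty)\times\R$. Moreover,
\begin{equation}\label{e:main}
\E e^{-\la\phi,\cE_\infty\ra}=\E e^{-C(\phi)Z_\infty},\qquad\phi\in\cH .
\end{equation}
\end{theorem}

On $\cS$, the random shift can be removed by setting $\cE_t^*=\cE_t-\rho^{-1}\log Z_\infty$.

\begin{theorem}\label{t:star}
Under $\P(\cdot\,|\,\cS)$, $(\cE_t^*,Z_t)$ converges in law to a pair $(\cE^*_\infty,Z^*_\infty)$ with independent components. Here $Z_\infty^*$ is distributed as $Z_\infty$ given $\cS$, and $\cE_\infty^*=\sum_j(\Delta_j+e_j')$, where $(e_j')$ is a Poisson point process with intensity $\tilde C_0\rho e^{-\rho y}dy$, independent of $(\Delta_j)$. For $\phi\in\cC_c^+$ we have $\E e^{-\la\phi,\cE_\infty^*\ra}=e^{-C(\phi)}$.
\end{theorem}

\begin{remark}\rm
These statements contain Proposition 1.1 and Theorems 1.2, 1.3, 1.6 and 1.7 of the arXiv version of \cite{RSZ}, with one correction. The formula given there for the constant in \eqref{e:LD} has an extra factor $2\delta y^+$ in the integrand. With this factor the limit would be infinite, because every range $y\le A$ contributes only $O(e^{-\delta^2r/2})$ to \eqref{e:LD}. The results on the extremal process do not depend on \eqref{e:LD}.
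\end{remark}

Section 2 contains the tail estimate for the KPP equation. Section 3 deduces the results above from it. Section 4 checks that the estimate applies to $U_\phi$.

\section{A tail estimate for the KPP equation \eqref{KPP}}

Call a Borel function $u:[1,\infty)\times\R\to[0,N]$, where $N<\infty$, \emph{admissible} if
\begin{equation}\label{adm}
u(t)=P_{t-r}u(r)-\int_r^tP_{t-s}\psi(u(s))\,ds\quad(1\le r<t),\qquad\int_0^\infty ye^{\rho y}u(1,y)\,dy<\infty .
\end{equation}
We fix such a function in this section. The letter $K$ denotes constants which depend only on $\psi$ and $u$ and may change from line to line, and $\|\cdot\|$ is the norm of $L^1(\R)$.

Let $g(\lambda)=\alpha+\psi(\lambda)/\lambda$ and $g(0)=0$. This function is nonnegative and nondecreasing. Condition (H0) enters this section only through the next lemma.

\begin{lemma}\label{l:G}
For every $c>0$, the function $G_c(y)=(1+y)\,g\big(c(1+y)e^{-\rho y}\big)$ is integrable on $(0,\infty)$.
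\end{lemma}
\textbf{Proof:} We have $g(\lambda)\le\beta\lambda+\int z(1\wedge\lambda z)\,n(dz)$, and $c(1+y)e^{-\rho y}\le c'e^{-\rho y/2}$ for some $c'$. The integral $\int_0^\infty(1+y)(1\wedge c'ze^{-\rho y/2})\,dy$ is $O(z)$ for $z\le2$. Splitting it at $y=(2/\rho)\log z$ shows that it is $O(\log^2z)$ for $z>2$. Now integrate against $z\,n(dz)$. \hfill$\Box$

\medskip
Put
$$v(t,x)=e^{\rho x}u(t,\rho t+x),\qquad F(t,x)=g(u(t,\rho t+x))\,v(t,x).$$
Moving the linear part of $\psi$ into the semigroup turns the equation in \eqref{adm} into $u(t)=e^{\alpha(t-r)}P_{t-r}u(r)-\int_r^te^{\alpha(t-s)}P_{t-s}[u(s)g(u(s))]\,ds$. Since $e^{\alpha s+\rho z}p_s(z+\rho s)=p_s(z)$, this reads
\begin{equation}\label{duhamel}
v(t)=P_{t-r}v(r)-\int_r^tP_{t-s}F(s)\,ds,\qquad1\le r<t .
\end{equation}
The bound $u\le N$ gives
\begin{equation}\label{left}
0\le v(t,x)\le Ne^{\rho x},\qquad0\le F\le g(N)v ,
\end{equation}
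and \eqref{duhamel} gives
\begin{equation}\label{basic}
v(t)\le P_{t-1}v(1),\qquad\sup_{t\ge2,\,x\in\R}v(t,x)\le\|v(1)\|,\qquad\int_r^\infty\|F(s)\|\,ds\le\|v(r)\| .
\end{equation}
By \eqref{adm} and \eqref{left}, $\int(1+|y|)v(1,y)\,dy<\infty$. Hence the moments
$$J(t,a)=\int_\R(y-a)^+v(t,y)\,dy$$
are finite and locally bounded in $t$.

Finally, let $q_s(x,y)=p_s(x-y)-p_s(x+y)$. For $x,y\ge0$,
\begin{equation}\label{q}
\sqrt{\frac2\pi}\,\frac{xy}{s^{3/2}}\,e^{-(x^2+y^2)/(2s)}\le q_s(x,y)\le\sqrt{\frac2\pi}\,\frac{xy}{s^{3/2}},\qquad\int_0^\infty q_s(x,y)\,ds=2(x\wedge y).
\end{equation}
The bounds come from $\sinh z\ge z$ and $1-e^{-z}\le z$, and the integral is the Green function of the half-line. Here are the two identities on which the proof rests.

\begin{lemma}\label{l:id}
Let $1\le r<t$, $a,b\in\R$ and $x\ge0$. Then
\begin{equation}\label{moment}
J(t,a)+\int_r^t\!\!\int_\R(y-a)^+F(s,y)\,dy\,ds=J(r,a)+\frac12\int_r^tv(s,a)\,ds ,
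\end{equation}
and, with a remainder satisfying $|R|\le Ke^{\rho b}$,
\begin{equation}\label{reflect}
v(t,b+x)=\int_0^\infty q_{t-r}(x,y)v(r,b+y)\,dy-\int_r^t\!\!\int_0^\infty q_{t-s}(x,y)F(s,b+y)\,dy\,ds+R .
\end{equation}
\end{lemma}
\textbf{Proof:} Integrate \eqref{duhamel} against $(\cdot-a)^+$ and use $\mE(y+B_\tau-a)^+=(y-a)^++\frac12\int_0^\tau p_\sigma(y-a)\,d\sigma$. By Fubini's theorem and \eqref{duhamel}, the terms containing $p_\sigma$ add up to
$$\frac12\int_r^t\Big[P_{\sigma-r}v(r)-\int_r^\sigma P_{\sigma-s}F(s)\,ds\Big](a)\,d\sigma=\frac12\int_r^tv(\sigma,a)\,d\sigma .$$
This proves \eqref{moment}. Next, subtract \eqref{duhamel} at $b-x$ from \eqref{duhamel} at $b+x$. Since $q$ is odd in $y$, we get \eqref{reflect} with
$$R=v(t,b-x)-\int_0^\infty q_{t-r}(x,y)v(r,b-y)\,dy+\int_r^t\!\!\int_0^\infty q_{t-s}(x,y)F(s,b-y)\,dy\,ds .$$
By \eqref{left}, each of the first two terms has modulus at most $Ne^{\rho b}$. By \eqref{left} and \eqref{q}, the third has modulus at most $g(N)Ne^{\rho b}\int_0^\infty2ye^{-\rho y}\,dy$. \hfill$\Box$

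\begin{lemma}\label{l:upper}
The limit $J_\infty=\lim_{t\to\infty}J(t,0)$ exists and is finite. Moreover,
\begin{gather}
\int_1^\infty v(s,0)\,ds<\infty,\qquad\int_1^\infty\!\!\int_\R y^+F(s,y)\,dy\,ds<\infty,\label{finite}\\
\lim_{t\to\infty}\ell_t\|v(\sqrt t)\|=0,\qquad\lim_{t\to\infty}J(\sqrt t,-\ell_t)=J_\infty,\label{shift}\\
v(t,x-\ell_t)\le Kt^{-3/2}(1+x^+),\qquad t\ge4,\ x\in\R .\label{sharp}
\end{gather}
\end{lemma}
\textbf{Proof:} Take $b=-\ell_t$ in \eqref{reflect}, so that $e^{\rho b}=t^{-3/2}$, and discard the term containing $F$. By \eqref{q},
\begin{equation}\label{wall}
v(t,x-\ell_t)\le Kt^{-3/2}\big(1+x^+J(r,-\ell_t)\big),\qquad1\le r\le t/2 .
\end{equation}
For $x<0$ this holds by \eqref{left}.

First let $r=1$. Since $J(1,-\ell_t)\le J(1,0)+\ell_t\|v(1)\|$, we get
\begin{equation}\label{crude}
v(t,x-\ell_t)\le K(1+x^+)\,t^{-3/2}\log t,\qquad t\ge2 .
\end{equation}
In particular $v(t,0)\le Kt^{-3/2}\log^2t$, which is integrable at infinity. So the right side of \eqref{moment}, with $a=0$ and $r=1$, has a finite limit as $t\to\infty$. Both terms on the left are nonnegative and the second is nondecreasing, so both have finite limits. This gives $J_\infty$ and \eqref{finite}.

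Now split $\int v(t,y)\,dy$ at $-\ell_t$ and $\sqrt t$. Using \eqref{left} on the first piece and \eqref{crude} on the second, we find for $t\ge2$ that
$$\|v(t)\|\le Kt^{-3/2}+K(1+\ell_t+\sqrt t)^2\,t^{-3/2}\log t+t^{-1/2}J(t,0)\le Kt^{-1/2}\log t .$$
Since $0\le J(\sqrt t,-\ell_t)-J(\sqrt t,0)\le\ell_t\|v(\sqrt t)\|$, \eqref{shift} follows. Finally, \eqref{wall} with $r=\sqrt t$ gives \eqref{sharp}. \hfill$\Box$

\begin{lemma}\label{l:pos}
If $u$ is strictly positive, then $J_\infty>0$.
\end{lemma}
\textbf{Proof:} Let $c=\|v(1)\|$. For $s\ge2$ and $y\ge0$, \eqref{basic} gives $u(s,\rho s+y)\le ce^{-\rho y}$, and so $yF(s,y)\le G_c(y)v(s,y)$. Choose $A>0$ with $\int_A^\infty G_c\le1/4$, and put
$$\nu(da)=\delta_A(da)+4G_c(a)1_{\{a>A\}}\,da,\qquad f(y)=\int(y-a)^+\,\nu(da).$$
Then $(y-A)^+\le f(y)\le2y1_{\{y>A\}}$, and therefore $\int f(y)F(s,y)\,dy\le\frac12\int v(s,a)\,\nu(da)$. Integrating \eqref{moment} against $\nu(da)$ now yields, for $t>2$,
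$$2J(t,0)\ge\int f(y)v(t,y)\,dy\ge\int f(y)v(2,y)\,dy>0 .\eqno\Box$$

\begin{proposition}\label{p:tail}
Let $C=\sqrt{2/\pi}\,J_\infty$. Then
$$\frac{u(t,m(t)+x)}{xe^{-\rho x}}\longrightarrow C\qquad\mbox{as }t,x\to\infty\mbox{ with }x\le t^{1/3}.$$
\end{proposition}
\textbf{Proof:} The quotient equals $t^{3/2}x^{-1}v(t,x-\ell_t)$. Let $t\ge8$, take $b=-\ell_t$ and $r=\sqrt t$ in \eqref{reflect}, and multiply by $t^{3/2}/x$. The quotient becomes
$$I_0-I_1-I_2+O(1/x).$$
Here $I_0$ comes from the first integral, while $I_1\ge0$ and $I_2\ge0$ come from the parts $s\le t/2$ and $s>t/2$ of the second.

\smallskip
{\bf Step 1: $I_0\to C$.} By \eqref{q} and \eqref{shift}, $\limsup I_0\le C$. For the lower bound keep only $y\le t^{1/3}$. Define $a$ by $2a=b+t^{1/3}/2$, so that $y1_{\{y>t^{1/3}\}}\le2(b+y-2a)^+$. Then \eqref{q} gives
$$I_0\ge\sqrt{2/\pi}\;e^{-t^{2/3}/(t-r)}\big(J(r,b)-2J(r,2a)\big).$$
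Since $v(r)\le P_{r-1}v(1)$, we have for large $t$
$$J(r,2a)\le J(1,a)+\|v(1)\|\,\mE(B_{r-1}-a)^+\le J(1,a)+K\sqrt r\,e^{-a^2/(2r)}.$$
This tends to $0$ because $a\sim t^{1/3}/4$ and $r=t^{1/2}$.

\smallskip
{\bf Step 2: $I_1\to0$.} For $s\le t/2$ we have $q_{t-s}(x,y)\le Kxyt^{-3/2}$. Hence, by \eqref{basic}, \eqref{finite} and \eqref{shift},
$$I_1\le K\int_r^\infty\!\!\int_\R(y+\ell_t)^+F(s,y)\,dy\,ds\le K\int_r^\infty\!\!\int_\R y^+F(s,y)\,dy\,ds+K\ell_t\|v(r)\|\to0 .$$

{\bf Step 3: $I_2\to0$.} Let $t/2\le s\le t$ and $y\ge0$. Since $\ell_s\le\ell_t$, \eqref{sharp} gives $v(s,b+y)\le ct^{-3/2}(1+y)$ for a constant $c$. Equivalently, $u(s,\rho s+b+y)\le c(1+y)e^{-\rho y}$. Thus $F(s,b+y)\le ct^{-3/2}G_c(y)$. Integrating in $s$ by means of \eqref{q}, we obtain
$$I_2\le2c\int_0^\infty\Big(1\wedge\frac yx\Big)G_c(y)\,dy .$$
This tends to $0$ as $x\to\infty$, by Lemma \ref{l:G} and dominated convergence. \hfill$\Box$

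\section{Proof of the main results}

By the Markov property, spatial homogeneity and \eqref{laplace},
\begin{equation}\label{markov}
\E\big[e^{-\la\phi,X_t-x\ra}\,\big|\,\cF_s\big]=\exp\Big\{-\int U_\phi(t-s,x-y)\,X_s(dy)\Big\},\qquad s<t .
\end{equation}
Monotone convergence extends this to all Borel $\phi:\R\to[0,\infty]$. We postpone the proof of the next lemma to Section 4.

\begin{lemma}\label{l:adm}
For every $\phi\in\cA$, the restriction of $U_\phi$ to $t\ge1$ is admissible. Moreover, $\sup_xe^{\theta x}V(1,x)<\infty$ for every $\theta>0$.
\end{lemma}

\subsection{Large deviations}

\noindent\textbf{Proof of Proposition \ref{p:C}:} Apply Section 2 to $u=U_\phi$. By Lemma \ref{l:upper}, $C(\phi)=\sqrt{2/\pi}\,J_\infty$ exists and is finite. If $\phi$ is not a.e.\ zero, the mean formula shows that $U_\phi>0$, so $C(\phi)>0$ by Lemma \ref{l:pos}. Proposition \ref{p:tail}, with $\ell_t+x$ in place of $x$, gives \eqref{e:rhot}. The translation rule follows from \eqref{e:rhot}, since $U_{\phi(\cdot+x)}(t,y)=U_\phi(t,y-x)$. \hfill$\Box$

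\medskip
The next proof is not used in the rest of the paper.

\medskip
\noindent\textbf{Proof of Theorem \ref{t:LD}:} Since $\P(M_t>x)=1-e^{-V(t,x)}$, the first claim follows from \eqref{e:rhot} with $\phi=\chi_0$. For the second, put $\kappa=\rho+\delta$ and
$$w(t,x)=e^{\kappa x+(\delta^2/2+\rho\delta)t}\,V(t,\kappa t+x),\qquad k(t,x)=g(V(t,\kappa t+x)).$$
The computation that led to \eqref{duhamel} gives the same equation with $(w,kw)$ in place of $(v,F)$. By Lemma \ref{l:adm}, $k$ is bounded for $t\ge1$, and $w(1)$ is bounded and integrable. Let $\xi_s=y+B_s$, so that $\xi_s-\frac st\xi_t$ is a Brownian bridge from $y$ to $0$. The Feynman--Kac formula gives
\begin{align*}
\sqrt{2\pi t}\;w(1+t,0)&=\int w(1,y)\,e^{-y^2/(2t)}\,\mE\exp\Big\{-\int_0^tk\big(1+s,\xi_s-\tfrac st\xi_t\big)\,ds\Big\}\,dy,\\
\|w(1+t)\|&=\int w(1,y)\,\mE\exp\Big\{-\int_0^tk(1+s,\xi_s)\,ds\Big\}\,dy .
\end{align*}
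Almost surely there is $s_0\ge1$ such that $|\xi_s|\le\delta s/4$ for $s\ge s_0$. For $s_0\le s\le t$, both paths then lie above $-\delta s/2$. By \eqref{basic} for $u=V$, the values of $k$ along them are at most $g(Ke^{-\rho\delta s/2})$, which is integrable in $s$ by Lemma \ref{l:G}. Since $k$ is continuous in $x$, both time integrals converge a.s.\ to $\int_0^\infty k(1+s,\xi_s)\,ds<\infty$. Hence the two left sides have the same limit in $(0,\infty)$. After a change of variable in $\|w(r)\|$, this is \eqref{e:LD}. \hfill$\Box$

\subsection{Convergence of the extremal process}

\subsubsection{Proof of Theorem \ref{t:wave}}

Put $W_t=e^{-\la\phi,\cE_t-x(t)\ra}$ and $c=C(\phi)e^{-\rho x}$, and fix $\epsilon>0$. For fixed $s$ we have $m(t)-m(t-s)\to\rho s$. So Proposition \ref{p:tail} provides $A>0$, independent of $s$, such that
$$\limsup_{t\to\infty}\big|U_\phi(t-s,m(t)+x(t)-y)-cze^{-\rho z}\big|\le\epsilon ze^{-\rho z}\qquad\mbox{whenever }z=\rho s-y\ge A .$$
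On the event $\{M_s\le\rho s-A\}$ we integrate this against $X_s(dy)$. Fatou's lemma applies because $U_\phi$ is bounded and $X_s$ is finite. By \eqref{markov}, on this event
$$\limsup_{t\to\infty}\big|\E[W_t|\cF_s]-e^{-cZ_\infty}\big|\le\epsilon Z_s+c|Z_s-Z_\infty| .$$
The event has probability $e^{-V(s,\rho s-A)}$, which tends to $1$ by \eqref{e:rhot}. Thus, by (F2),
$$\limsup_{s\to\infty}\,\limsup_{t\to\infty}\,\E\big|\E[W_t|\cF_s]-e^{-cZ_\infty}\big|\le\E[1\wedge\epsilon Z_\infty].$$
Letting $\epsilon\to0$ shows that the left side is $0$. If $H$ is $\cF_{s_0}$-measurable, then $\E[HW_t]=\E[H\,\E[W_t|\cF_s]]$ for all $s\ge s_0$, and \eqref{e:stable} follows. The general case follows by approximating $H$ in $L^1$, since $0\le W_t\le1$. \hfill$\Box$

\subsubsection{Proofs of Theorems \ref{t:main} and \ref{t:star}}

It remains to recognize $C$ as the Laplace exponent of a decorated Poisson measure. We use \eqref{e:rhot} in the form
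\begin{equation}\label{Cform}
C(\phi)=\lim_{t\to\infty}\frac{t^{3/2}}{\ell_t}\,\E\big[1-e^{-\la\phi,X_t-\rho t\ra}\big],\qquad\phi\in\cA .
\end{equation}

\begin{lemma}\label{l:cont}
If $0\le\phi_j\le\bar\phi\in\cH$ and $\phi_j\to\phi$ pointwise, then $C(\phi_j)\to C(\phi)$.
\end{lemma}
\textbf{Proof:} Since $|e^{-a}-e^{-b}|\le1-e^{-|a-b|}$ for $a,b\ge0$, \eqref{Cform} gives $|C(\phi_j)-C(\phi)|\le C(|\phi_j-\phi|)$. So we may assume that $\phi=0$. Let $v_j$ and $\bar v$ be associated with $U_{\phi_j}$ and $U_{\bar\phi}$ as in Section 2. By the definition of $U$, we have $v_j\le\bar v$ and $v_j\to0$ pointwise. By \eqref{moment},
$$C(\phi_j)\le\int_0^\infty yv_j(1,y)\,dy+\int_1^\infty v_j(s,0)\,ds .$$
Both integrals are finite for $\bar v$, by \eqref{adm} and \eqref{finite}. So they tend to $0$ by dominated convergence. \hfill$\Box$

\begin{proposition}\label{p:Delta}
There is a random Radon measure $\Delta$ with the following property. For every $z\in\R$, conditionally on $\{M_t>\rho t+z\}$, the pair $(X_t-M_t,\,M_t-\rho t-z)$ converges in law to $(\Delta,Y)$, where $Y$ is exponential with parameter $\rho$ and independent of $\Delta$. Moreover, for $\phi\in\cC_c^+$ and $x\in(-\infty,\infty]$, with $\chi_\infty=0$,
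\begin{equation}\label{levy}
C(\phi+\chi_x)=\tilde C_0\int_\R\E\big[1-e^{-\la\phi,\Delta+y\ra}1_{\{y\le x\}}\big]\,\rho e^{-\rho y}\,dy .
\end{equation}
\end{proposition}
\textbf{Proof:} For $\phi\in\cC_c^+$ and $x\ge0$, \eqref{e:rhot} gives
\begin{align}
&\E\big[e^{-\la\phi,X_t-\rho t-z\ra};\,M_t-\rho t-z>x\,\big|\,M_t>\rho t+z\big]\nonumber\\
&\qquad=\frac{e^{-U_\phi(t,\rho t+z)}-e^{-U_{\phi+\chi_x}(t,\rho t+z)}}{1-e^{-V(t,\rho t+z)}}\longrightarrow\frac{C(\phi+\chi_x)-C(\phi)}{\tilde C_0}.\label{cond}
\end{align}
For $\phi=0$ the limit is $e^{-\rho x}$. For $x=0$ and $\lambda\phi$ in place of $\phi$, the limit is at least $1-C(\lambda\phi)/\tilde C_0$, which tends to $1$ as $\lambda\downarrow0$ by Lemma \ref{l:cont}. So the conditional laws of $(X_t-\rho t-z,\,M_t-\rho t-z)$ are tight along every sequence $t\to\infty$, and \eqref{cond} determines their limit points. They therefore converge to the law of a pair $(\bar\cE,Y)$ which does not depend on $z$, and $Y$ is exponential with parameter $\rho$.

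The continuous mapping theorem gives the stated convergence with $\Delta=\bar\cE-Y$. For bounded continuous $f$ on $\cM_R$ and $x\ge0$, using this convergence with $z=0$ and with $z=x$ yields
$$\E[f(\Delta);Y>x]=\lim_{t\to\infty}\E[f(X_t-M_t)\,|\,M_t>\rho t+x]\,\frac{\P(M_t>\rho t+x)}{\P(M_t>\rho t)}=\E[f(\Delta)]\,e^{-\rho x}.$$
Thus $\Delta$ and $Y$ are independent.

To prove \eqref{levy}, take any $z<x$ such that $\phi$ vanishes on $(-\infty,z]$. The variable $1-e^{-\la\phi+\chi_x,X_t-\rho t\ra}$ vanishes unless $M_t>\rho t+z$. Conditioning on this event in \eqref{Cform}, and noting that $Y$ has no atoms, we get
$$C(\phi+\chi_x)=\tilde C_0e^{-\rho z}\,\E\big[1-e^{-\la\phi,\Delta+z+Y\ra}1_{\{z+Y\le x\}}\big].$$
This is \eqref{levy} with the integral restricted to $(z,\infty)$. Let $z\to-\infty$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{t:main}:} Let $\phi\in\cC_c^+$ and $x\in(-\infty,\infty]$. By \eqref{levy} and the exponential formula for the marked Poisson process $(e_j,\Delta_j)$,
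\begin{equation}\label{poisson}
\E\big[e^{-\la\phi,\cE_\infty\ra};\,M_\infty\le x\,\big|\,Z_\infty\big]=e^{-C(\phi+\chi_x)Z_\infty}.
\end{equation}
Take $x=\infty$, replace $\phi$ by $\lambda\phi$ and let $\lambda\downarrow0$. Lemma \ref{l:cont} shows that $\la\phi,\cE_\infty\ra<\infty$ a.s., so $\cE_\infty$ is Radon. By \eqref{poisson} and Theorem \ref{t:wave} applied to $\phi+\chi_x$, for every bounded Borel $f$,
\begin{equation}\label{joint}
\E\big[f(Z_\infty)e^{-\la\phi,\cE_t\ra};\,M_t-m(t)\le x\big]\longrightarrow\E\big[f(Z_\infty)e^{-\la\phi,\cE_\infty\ra};\,M_\infty\le x\big].
\end{equation}
Hence each component of $(\cE_t,M_t-m(t),Z_\infty)$ converges in law, and \eqref{joint} identifies every joint limit point as $(\cE_\infty,M_\infty,Z_\infty)$. Since $Z_t\to Z_\infty$ a.s., the same limit holds with $Z_t$ as third component.

For $\phi\in\cC_c^+$, \eqref{e:main} follows from \eqref{poisson}. By Lemma \ref{l:cont}, it is preserved under bounded pointwise limits of functions supported in a fixed compact set. So it holds for all bounded Borel $\phi\ge0$ with compact support. For $\phi\in\cH$, apply it to $\phi1_{(-\infty,j]}$ and let $j\to\infty$, using monotone convergence and Lemma \ref{l:cont}. \hfill$\Box$

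\medskip
\noindent\textbf{Proof of Theorem \ref{t:star}:} By (F2), $\cS=\{Z_\infty>0\}$ a.s. Taking $f(0)=0$ in \eqref{joint} shows that $(\cE_t,Z_\infty)$ still converges in law to $(\cE_\infty,Z_\infty)$ when both are conditioned on $Z_\infty>0$. Apply the map $(\mu,z)\mapsto(\mu-\rho^{-1}\log z,\,z)$, which is continuous on $\cM_R\times(0,\infty)$, and use $Z_t\to Z_\infty$. We find that $(\cE_t^*,Z_t)$ converges in law to $(\sum_j(\Delta_j+e_j'),Z_\infty)$, where $e_j'=e_j-\rho^{-1}\log Z_\infty$. Given $Z_\infty$, the points $e_j'$ form a Poisson process with intensity $\tilde C_0\rho e^{-\rho y}dy$. They are therefore independent of $Z_\infty$. The Laplace functional is given by \eqref{levy} with $x=\infty$. \hfill$\Box$

\section{Proof of Lemma \ref{l:adm}}

We use the classical Keller--Osserman barrier. For its connection with the support of super-Brownian motion, see \cite{Sheu} and the recent paper \cite{ZZ}.

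\smallskip
{\bf Step 1.} For $t\ge1$ we have $U_\phi(t,x)\le N:=-\log\P(X_1=0)$, which is finite by (F1). Take expectations in \eqref{markov} with $s=t-r$, and apply \eqref{laplace} to the bounded function $U_\phi(r,x-\cdot)$. This gives the equation in \eqref{adm}.

\smallskip
{\bf Step 2.} Let $\Psi(\xi)=\int_{\lambda^*}^\xi\psi(\lambda)\,d\lambda$, and define $h:(0,\infty)\to(\lambda^*,\infty)$ by
$$\int_{h(x)}^\infty\frac{d\xi}{2\sqrt{\Psi(\xi)}}=x .$$
The integral converges at $\infty$ by (H2) and diverges at $\lambda^*$, so $h$ is well defined and decreasing, with $h(0+)=\infty$. From $h'=-2\sqrt{\Psi(h)}$ we get $\frac12h''=\psi(h)$. Thus $h$ is a stationary solution of \eqref{KPP}.

The function $u_L=U_{L1_{(0,\infty)}}$ solves \eqref{KPP} with initial value $L1_{(-\infty,0)}$. It is at most $Le^\alpha$ for $t\le1$, and it increases to $V$ as $L\to\infty$. Choose $\epsilon\in(0,1)$ with $h(\epsilon)\ge Le^\alpha$. The comparison principle for bounded solutions on $[0,1]\times[\epsilon,\infty)$ gives $u_L\le h$ there. In particular $u_L(t,1)\le h(1)$ for $t\le1$ and all $L$.

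Since $\psi(\lambda)\ge-\alpha\lambda$, the function $h(1)e^{(\alpha+\theta^2/2)t-\theta(x-1)}$ is a supersolution of \eqref{KPP}. By comparison again, it dominates $u_L$ on $[0,1]\times[1,\infty)$. Letting $L\to\infty$ shows that $e^{\theta x}V(1,x)$ is bounded for $x\ge1$. For $x<1$ it is bounded by Step 1.

\smallskip
{\bf Step 3.} Let $\phi\in\cA$, take $a$ as in \eqref{classA}, and put $\phi_0=\phi1_{(-\infty,a]}$. Since $\phi\le\phi_0+\chi_a$,
\begin{align*}
e^{-N}U_\phi(1,x)\le1-e^{-U_\phi(1,x)}&\le\E\la\phi_0,X_1-x\ra+\P(M_1>x+a)\\
&\le e^\alpha\,\mE\phi_0(B_1-x)+V(1,x+a).
\end{align*}
The last term is integrable against $xe^{\rho x}dx$ on $(0,\infty)$ by Step 2. For the other term, \eqref{classA} gives
\begin{align*}
\int_0^\infty xe^{\rho x}\,\mE\phi_0(B_1-x)\,dx&=\int\phi_0(y)\,\mE\big[(B_1-y)^+e^{\rho(B_1-y)}\big]\,dy\\
&\le K\int_{-\infty}^a(1+|y|)e^{\rho|y|}\phi(y)\,dy<\infty .
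\end{align*}
So $U_\phi$ is admissible. \hfill$\Box$

\end{document}
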